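\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\KS}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Orthonormal bases with prescribed singular values]{Orthonormal bases with prescribed singular values and the local encoding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the space of complex $m\times n$ matrices has an orthonormal basis in every two-sided unitary orbit of norm one when $n\ge 6m^2$, and already when $n\ge 6m$ if $mn$ is even. For each value of one local dimension, this solves the bipartite local encoding problem for all but finitely many values of the other. We also disprove the criterion for multipartite systems suggested by Eisfeld, Kampermann, and Wyderka.
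\end{abstract}

\maketitle

\section{Introduction}

A unit vector (state) $\psi$ in $\HS=\C^{d_1}\otimes\dots\otimes\C^{d_k}$, where $d_j\ge2$, is \emph{locally encodable} if its orbit
\[
\{(U_1\otimes\dots\otimes U_k)\psi \colon U_j\in U(d_j)\}
\]
contains an orthonormal basis of $\HS$. Such a basis is a measurement all of whose outcomes are entangled in the same way as $\psi$. The standard example is the Bell basis, on which teleportation and dense coding rely. The system $(d_1,\dots,d_k)$ is \emph{universally locally encodable} (ULE) if all of its states are locally encodable. We refer to~\cite{EKW,PG,PRT} for background.

The question of which states are locally encodable was raised by Tanaka, Markham, and Murao~\cite{TMM} in 2007. Pauwels and G\"uhne~\cite{PG} recently proved that the system of four qubits is not ULE, while Song and Zong~\cite{SZ} proved that the system of three qubits is. Eisfeld, Kampermann, and Wyderka~\cite{EKW} showed that every ULE system satisfies
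\begin{equation}\label{count}
\sum_{j=1}^k (d_j^2-1)\ge \prod_{j=1}^k d_j .
\end{equation}
On the grounds of a parameter count, they suggested that~\eqref{count} is also sufficient~\cite[Section~II\,B]{EKW}. They singled out two consequences: every bipartite system should be ULE, and so should any number of qubits accompanied by one large party.

The first of these is a statement about matrices. Let $M_{m,n}$ be the space of complex $m\times n$ matrices with the inner product $\tr AB^*$. Given a probability vector $p$ with entries $p_1\ge\dots\ge p_m\ge 0$, we say that $A\in M_{m,n}$ has \emph{type $p$} if $p_1,\dots,p_m$ are the eigenvalues of $AA^*$. A basis has type $p$ if each of its elements does. By the singular value decomposition, a system $(m,n)$ with $m\le n$ is ULE if and only if $M_{m,n}$ has an orthonormal basis of every type.

Pimpel, Renner, and Tavakoli~\cite{PRT} constructed such bases for $m=n\in\{2,4,8\}$. This was extended in~\cite{EKW} to all $n\ge m$ when $m\in\{2,3,4,8\}$, with the exception of the pair $(3,5)$. For the other values of $m$, the construction in~\cite{EKW} requires the Hurwitz--Radon number of $n$ to be at least $m$, so that $n$ must be divisible by a power of two of size about $2^{m/2}$. Our first result removes the divisibility condition, and replaces the exponential threshold by a linear or quadratic one.

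\begin{thm}\label{main}
Let $m\ge2$. The system $(m,n)$ is ULE in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $n$ is even and $n\ge 2m-2$;
\item $m$ is even and $n\ge 6m$;
\item $n\ge 6m^2$.
\end{enumerate}
\end{thm}

Thus, for every $m$, the bipartite prediction is true for all but finitely many $n$. It also follows that a given bipartite state is locally encodable in all but finitely many of the bipartite systems that contain it (Corollary~\ref{rank}). Theorem~\ref{main} falls short of the full prediction. The pairs below the stated thresholds, among them the square systems with $m\ge3$, are beyond our method.

Our second main result shows that with more parties a large dimension need not help.

\begin{thm}\label{nogo}
Suppose that $(d_1,\dots,d_k)$ violates~\eqref{count}. Then no finite-dimensional system $(d_1,\dots,d_k,d_{k+1},\dots,d_l)$ is ULE.
\end{thm}

For instance, $(2,2,2,2,n)$ with $n\ge16$ and $(3,3,3,n)$ with $n\ge27$ satisfy~\eqref{count} but are not ULE. Hence the criterion suggested in~\cite{EKW} is false, and so is the second prediction above.

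The proof of Theorem~\ref{main} starts from an orthonormal basis whose elements occupy one or two columns, and averages the operators $AA^*$ over groups of these elements. When $mn$ is even, the averages can be made diagonal and of the right type (Section~\ref{evensection}). When $mn$ is odd this is impossible in general, see Remark~\ref{notdiagonal}. In that case we use a Hamiltonian decomposition of the complete graph to confine the error to a single group. The spectrum of its average is interlaced by $p_2,\dots,p_m$, which allows us to repair it using three rotated copies of the construction (Section~\ref{oddsection}).

Theorem~\ref{nogo} is proved in Section~\ref{multisection}, which is independent of the others.

\section{Preliminaries}

\subsection{Averaging over disjoint columns}

We write $e_x$ and $f_y$ for the standard basis vectors of $\C^m$ and $\C^n$. Two matrices in $M_{m,n}$ are \emph{disjoint} if there is no column in which both are nonzero. The following use of the Fourier matrix is familiar from constructions of entangled bases, such as those in~\cite{GDLW,We}.

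\begin{lemma}\label{average}
Let $A_1,\dots,A_s\in M_{m,n}$ be orthonormal and pairwise disjoint. Then their span has an orthonormal basis $C_1,\dots,C_s$ such that
\[
C_tC_t^*=\frac1s\sum_{j=1}^s A_jA_j^*,\qquad t=1,\dots,s.
\]
\end{lemma}

\begin{proof}
Put $C_t=s^{-1/2}\sum_j \exp(2\pi i jt/s)A_j$. These matrices are orthonormal because the Fourier matrix is unitary. The formula holds because $A_jA_l^*=0$ for $j\ne l$.
\end{proof}

\subsection{Realizable doubly stochastic matrices}

For a real $m\times m$ matrix $B$, let $\Delta_x(B)=\diag(B_{x1},\dots,B_{xm})$. We call a doubly stochastic matrix $B$ \emph{$N$-realizable} if there are $U_1,\dots,U_N\in U(m)$ such that
\begin{equation}\label{realize}
\sum_{y=1}^N (U_ye_x)(U_ye_x)^*=N\Delta_x(B),\qquad x=1,\dots,m.
\end{equation}

\begin{lemma}\label{tobasis}
If $B$ is $n$-realizable and each row of $B$ is a rearrangement of $p$, then $M_{m,n}$ has an orthonormal basis of type $p$.
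\end{lemma}

\begin{proof}
The matrices $U_ye_xf_y^*$ form an orthonormal basis of $M_{m,n}$, and the $n$ of them with a given $x$ are pairwise disjoint. Lemma~\ref{average} replaces these by matrices $C$ with $CC^*=\Delta_x(B)$.
\end{proof}

A matrix is \emph{elementary} if, after permuting its rows and its columns, it becomes a direct sum of blocks of the form
\begin{equation}\label{block}
(1)\qquad\text{or}\qquad \begin{pmatrix}1-t&t\\ t&1-t\end{pmatrix},\quad 0\le t\le1,
\end{equation}
where $t$ may vary from block to block. In the next lemma we cancel off-diagonal terms by using two vectors that differ in one sign, as in the spectral tetris construction of~\cite{CFMWZ}.

\begin{lemma}\label{layers}
Let $B$ be doubly stochastic and let $N$ be a positive integer. Suppose that
\[
NB=2(T_1+\dots+T_s)+Z,
\]
where the $T_j$ are elementary and $Z$ has nonnegative integer entries. Then $B$ is $N$-realizable.
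\end{lemma}

\begin{proof}
Given an elementary matrix $T$, we define two unitaries $U^+$ and $U^-$. If $T$ has a block $(1)$ in row $x$ and column $z$, put $U^\pm e_x=e_z$. If $T$ has a $2\times2$ block~\eqref{block} in rows $x,x'$ and columns $z,z'$, put
\[
U^\pm e_x=\sqrt{1-t}\,e_z\pm\sqrt t\,e_{z'},\qquad
U^\pm e_{x'}=\sqrt{1-t}\,e_{z'}\mp\sqrt t\,e_z .
\]
For every $x$, the pair $U^\pm$ contributes $2\Delta_x(T)$ to the sum in~\eqref{realize}.

All row and column sums of $Z$ equal $N-2s$. By K\"onig's theorem, $Z$ is a sum of $N-2s$ permutation matrices. The transpose of a permutation matrix $P$ contributes $\Delta_x(P)$. Together these are $N$ unitaries satisfying~\eqref{realize}.
\end{proof}

\begin{lemma}\label{symmetric}
A symmetric doubly stochastic $m\times m$ matrix $B$ whose diagonal entries are at least $2m/N$ is $N$-realizable.
\end{lemma}

\begin{proof}
For $x\ne z$ let $t_{xz}=t_{zx}$ be the fractional part of $NB_{xz}/2$. For each $c\in\Z/m\Z$, the pairs $\{x,z\}$ with $x\neq z$ and $x+z\equiv c\pmod m$ are disjoint. Let $T_c$ be the elementary matrix which has the block~\eqref{block} with $t=t_{xz}$ in the rows and columns of each such pair, and has $1$ in the remaining diagonal positions. Put $Z=NB-2\sum_cT_c$.

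The off-diagonal entries of $Z$ are $2\lfloor NB_{xz}/2\rfloor$. The diagonal entries are at least $NB_{xx}-2m\ge0$, and they are integers because each row sums to $N-2m$. Now apply Lemma~\ref{layers}.
\end{proof}

\section{Systems with an even dimension}\label{evensection}

\subsection{Proof of Theorem~\ref{main}(i)}

We need the decomposition that underlies Walker's alias method~\cite{Wa}.

\begin{lemma}\label{alias}
Let $\lambda\in\R^m$ have nonnegative entries whose sum is a positive integer $N$. If at most $N+1$ entries are nonzero, then $\lambda$ is a sum of $N$ probability vectors, each with at most two nonzero entries.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. If at most $N$ entries are nonzero, then one of them is at least $1$, and we subtract $1$ from it. Otherwise the smallest nonzero entry $a$ is less than $1$, and another entry is at least $(N-a)/N\ge1-a$. We subtract $a$ from the former and $1-a$ from the latter. In both cases the remainder has sum $N-1$ and at most $N$ nonzero entries.
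\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Write $n=2N$, so that $m\le N+1$. Row indices, and the indices of $p$, will be read modulo $m$. By Lemma~\ref{alias},
\begin{equation}\label{aliassum}
Np=\sum_{j=1}^N\bigl(a_j^2e_{k_j}+b_j^2e_{l_j}\bigr)
\end{equation}
with real numbers $a_j,b_j$ such that $a_j^2+b_j^2=1$. For $x\in\Z/m\Z$ and $1\le j\le N$ put
\begin{align*}
X_{x,j}&=\phantom{-}a_j\,e_{x+k_j}f_{2j-1}^*+b_j\,e_{x+l_j}f_{2j}^*,\\
Y_{x,j}&=-b_j\,e_{x-l_j}f_{2j-1}^*+a_j\,e_{x-k_j}f_{2j}^*.
\end{align*}
The matrices $X_{x,j}$ and $Y_{x+k_j+l_j,\,j}$ form an orthonormal basis of the span of $e_{x+k_j}f_{2j-1}^*$ and $e_{x+l_j}f_{2j}^*$. As $x$ and $j$ vary, each matrix unit occurs in exactly one such pair. So the $X_{x,j}$ and $Y_{x,j}$ together form an orthonormal basis of $M_{m,n}$.

For a fixed $x$ the matrices $X_{x,1},\dots,X_{x,N}$ are pairwise disjoint, and so are $Y_{x,1},\dots,Y_{x,N}$. From~\eqref{aliassum} we get
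\[
\frac1N\sum_jX_{x,j}X_{x,j}^*=\sum_kp_k\,e_{x+k}e_{x+k}^*,\qquad
\frac1N\sum_jY_{x,j}Y_{x,j}^*=\sum_kp_k\,e_{x-k}e_{x-k}^*.
\]
Applying Lemma~\ref{average} to each of these $2m$ groups gives a basis of type $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}

Here the fractional parts of the numbers $np_k$ will be passed along the edges of a tree.

\begin{lemma}\label{tree}
Let $m$ be even and let $c_1\ge\dots\ge c_m\ge0$ be integers such that
\[
\sum_{k\ \mathrm{odd}}c_k\ge \frac m2\qquad\text{and}\qquad\sum_{k\ \mathrm{even}}c_k\ge \frac m2 .
\]
Then there is a tree on $\{1,\dots,m\}$, rooted at $1$, in which every edge joins vertices of opposite parity and every vertex $k$ has at most $c_k$ children.
\end{lemma}

\begin{proof}
Start with the root alone, and call a vertex $k$ of the current tree \emph{full} if it has $c_k$ children. As long as possible, choose a vertex of the tree that is not full, and attach to it the smallest unused vertex of the opposite parity. The used vertices always form an initial segment of each parity class.

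Suppose that the process stops while a parity class $I$ has an unused vertex, and let $J$ be the other class. All used vertices of $J$ are full, and they have fewer than $m/2$ children in total. Hence $J$ has an unused vertex $l$ with $c_l>0$. By monotonicity, $c_k>0$ for every used $k\in J$, so each of these has a child. Since $J$ has an unused vertex, the same reasoning applies with $I$ and $J$ exchanged. Thus every used vertex has a child, which is impossible in a finite tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
By Lemma~\ref{tobasis}, it suffices to find an $n$-realizable matrix whose rows are rearrangements of $p$.

Suppose first that $p_1\ge1/3$. Since $m$ is even, the edges of the complete graph on $\{1,\dots,m\}$ can be partitioned into perfect matchings $F_2,\dots,F_m$. Put $B_{xx}=p_1$, and $B_{xz}=p_k$ when $\{x,z\}\in F_k$. This matrix has the required rows. It is $n$-realizable by Lemma~\ref{symmetric}, because $p_1\ge 2m/n$.

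Now let $p_1<1/3$. The alternating sum $p_1-p_2+\dots-p_m$ lies in $[0,p_1]$, so the sum of the $p_k$ over either parity class exceeds $1/3$. Put $c_k=\lfloor np_k/2\rfloor$. The sum of the $c_k$ over either class is at least $n/6-m/2\ge m/2$. Take the tree provided by Lemma~\ref{tree}, and let $k'$ denote the parent of $k\ne1$.

List the elements of the dihedral group of order $m$ so that the rotations have odd indices and the reflections have even indices. Let $P_1,\dots,P_m$ be the corresponding permutation matrices in the regular representation. The rows of $B=\sum_kp_kP_k$ are rearrangements of $p$. For $k\ne1$ the matrix $P_kP_{k'}^{-1}$ represents a reflection, so it is an involution. Therefore
\[
tP_k+(1-t)P_{k'}=\bigl(tP_kP_{k'}^{-1}+(1-t)\,\id\bigr)P_{k'}
\]
is elementary for all $t\in[0,1]$.

Proceeding from the leaves to the root, define
\[
\mu_k=np_k-\sum_{l\colon l'=k}(2-t_l),\qquad t_k=\mu_k-\lfloor\mu_k\rfloor .
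\]
Then $\mu_k\ge np_k-2c_k\ge0$. For $k\ne1$ define the elementary matrix $T_k$ by $2T_k=t_kP_k+(2-t_k)P_{k'}$. We have
\[
nB-2\sum_{k=2}^mT_k=\mu_1P_1+\sum_{k=2}^m\lfloor\mu_k\rfloor P_k .
\]
The coefficients on the right add up to $n-2(m-1)$, so $\mu_1$ is an integer as well. By Lemma~\ref{layers}, $B$ is $n$-realizable.
\end{proof}

\section{Systems with odd dimensions}\label{oddsection}

Every basis element $A$ constructed so far has $AA^*$ diagonal. We first explain why this has to change.

\begin{rmk}\label{notdiagonal}
Let $p=(1/2,1/2,0,\dots,0)$. Suppose that $M_{m,n}$ has an orthonormal basis of type $p$ with all $AA^*$ diagonal, so that each basis element is supported on two rows. Let $Q_{\{x,z\}}$ be the projection onto the span of those supported on rows $x$ and $z$. These projections add up to the identity. With respect to the decomposition of $M_{m,n}$ into rows, only $Q_{\{x,z\}}$ can contribute to the $(x,z)$ block of this sum. Hence $Q_{\{x,z\}}$ is the direct sum of two projections, one in each row. The trace of either is half the rank of $Q_{\{x,z\}}$. So all these ranks are even, and $mn$ is even.
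\end{rmk}

We will use two classical facts. The first is Walecki's theorem (see~\cite{Al}): for odd $m\ge3$, the edges of the complete graph on $m$ vertices can be partitioned into $(m-1)/2$ Hamiltonian cycles. The second is the converse of Cauchy's interlacing theorem, due to Fan and Pall~\cite{FP}: if a Hermitian matrix $R$ has eigenvalues $\rho_1\ge\dots\ge\rho_m$, and $\rho_i\ge\nu_i\ge\rho_{i+1}$ for $1\le i<m$, then the compression of $R$ to some hyperplane of $\C^m$ has eigenvalues $\nu_1,\dots,\nu_{m-1}$.

\begin{lemma}\label{onerow}
Let $m\ge3$ be odd. For every type $p$ there exist a symmetric doubly stochastic $m\times m$ matrix $B$ and a unit vector $v\in\C^m$ such that
\begin{enumerate}[\upshape(i)]
\item the diagonal entries of $B$ are at least $p_1$;
\item the first $m-1$ rows of $B$ are rearrangements of $p$;
\item with respect to $\C^m=\C v\oplus v^\perp$,
\[
\Delta_m(B)=\begin{pmatrix}p_1&w^*\\ w&S\end{pmatrix},
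\]
where $S$ has eigenvalues $p_2,\dots,p_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition the complete graph on $\{1,\dots,m\}$ into Hamiltonian cycles. Traverse the $j$th cycle starting at the vertex $m$, and label its edges alternately $p_{2j+1}$ and $p_{2j}$, in this order. The cycle has odd length, so both of its edges at the vertex $m$ are labeled $p_{2j+1}$. At any other vertex each of the two labels occurs once.

For $x\ne z$ let $B_{xz}$ be the label of the edge $\{x,z\}$. Put $B_{xx}=p_1$ for $x<m$, and
\[
B_{mm}=\beta:=p_1+\sum_{j=1}^{(m-1)/2}(p_{2j}-p_{2j+1})\ge p_1 .
\]
Then $B$ is symmetric and doubly stochastic, and it satisfies (i) and (ii). In decreasing order, the eigenvalues of $\Delta_m(B)$ are
\[
(\rho_1,\dots,\rho_m)=(\beta,\,p_3,\,p_3,\,p_5,\,p_5,\,\dots,\,p_m,\,p_m).
\]
We claim that $\rho_i\ge p_{i+1}\ge\rho_{i+1}$ for $1\le i<m$. If $i$ is even, the three numbers are equal. If $i$ is odd, then $\rho_i\ge p_i$ and $\rho_{i+1}=p_{i+2}$. This proves the claim.

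By the theorem of Fan and Pall there is a unit vector $v$ such that the compression $S$ of $\Delta_m(B)$ to $v^\perp$ has eigenvalues $p_2,\dots,p_m$. The remaining diagonal entry is $p_1$ because $\tr\Delta_m(B)=1$.
\end{proof}

It remains to remove the corner $w$. We do this by changing its phase while the diagonal blocks stay fixed.

\begin{prop}\label{odd}
Let $m\ge3$ be odd. If $n\ge3\lceil 2m/p_1\rceil$, then $M_{m,n}$ has an orthonormal basis of type $p$.
\end{prop}

\begin{proof}
Take $B$ and $v$ from Lemma~\ref{onerow}. Partition $\{1,\dots,n\}$ into sets $I_1,I_2,I_3$ whose cardinalities $N_1,N_2,N_3$ differ by at most one. Then $N_j\ge2m/p_1$, so $B$ is $N_j$-realizable by Lemma~\ref{symmetric}. Choose unitaries $U_1,\dots,U_n$ such that
\[
\sum_{y\in I_j}(U_ye_x)(U_ye_x)^*=N_j\Delta_x(B)\qquad\text{for all $x$ and $j$.}
\]
The numbers $N_j$ are the side lengths of a triangle. Hence there are complex numbers $\zeta_j$ of modulus one with
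\begin{equation}\label{triangle}
N_1\zeta_1+N_2\zeta_2+N_3\zeta_3=0 .
\end{equation}
Let $V_j$ be the unitary $\zeta_j\oplus\id$ on $\C v\oplus v^\perp$. The matrices
\[
A_{x,y}=V_jU_ye_xf_y^*,\qquad 1\le x\le m,\quad y\in I_j,\quad j=1,2,3,
\]
form an orthonormal basis of $M_{m,n}$. We divide it into groups of pairwise disjoint elements and apply Lemma~\ref{average} to each group.

For each $x<m$ and each $j$ we take the group $\{A_{x,y}\colon y\in I_j\}$. The average of $AA^*$ over it is $V_j\Delta_x(B)V_j^*$, which has eigenvalues $p_1,\dots,p_m$. The remaining elements $A_{m,1},\dots,A_{m,n}$ form a single group. By~\eqref{triangle}, the average over this group is
\[
\frac1n\sum_{j=1}^3N_j\begin{pmatrix}p_1&\zeta_jw^*\\ \bar\zeta_jw&S\end{pmatrix}
=\begin{pmatrix}p_1&0\\ 0&S\end{pmatrix},
\]
which has the same eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
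For even $m$ this is contained in part (ii). For odd $m$ it follows from Proposition~\ref{odd}, since $p_1\ge1/m$ gives $\lceil2m/p_1\rceil\le2m^2$.
\end{proof}

The threshold can be made to depend on the rank alone.

\begin{cor}\label{rank}
Let $A\in M_{m,n}$ have rank $r$ and $\tr AA^*=1$. If $\max(m,n)\ge24r^2$, then $M_{m,n}$ has an orthonormal basis all of whose elements have the same singular values as $A$.
\end{cor}

\begin{proof}
For $r=1$ take the matrix units. Let $r\ge2$. After transposing if necessary, we have $n\ge24r^2$. Since $m\ge r$, the rows can be divided into blocks, each of some height $h$ with $r\le h<2r$. Then $n\ge6h^2$, and Theorem~\ref{main}(iii) provides a basis for the matrices supported on each block.
\end{proof}

When the nonzero singular values are equal, these are the special entangled bases with Schmidt number $r$ introduced in~\cite{GDLW}.

\section{Systems with more than two parties}\label{multisection}

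Let $\HS=\C^{d_1}\otimes\dots\otimes\C^{d_k}$, and write $D=\dim\HS$ and $\kappa=\sum_j(d_j^2-1)$. The group $G=SU(d_1)\times\dots\times SU(d_k)$ acts on $\HS$. Let $\mathcal L$ be the real span of the traceless Hermitian operators that act on a single tensor factor, so that $\dim\mathcal L=\kappa$. A state $\psi$ is \emph{one-uniform} if $\psi^*X\psi=0$ for all $X\in\mathcal L$. It is \emph{regular} if the map $X\mapsto X\psi$ is injective on $\mathcal L$.

Consider the $1$-form $\theta=\psi^*d\psi$ on $\HS$. Its differential
\[
d\theta(\xi,\eta)=2i\operatorname{Im}(\xi^*\eta)
\]
is a multiple of the standard symplectic form. The argument of Pauwels and G\"uhne~\cite{PG} rests on the fact that the symplectic areas swept out by the vectors of a moving orthonormal basis add up to zero. We show that for a basis of product vectors this holds in each factor separately. The reason is that conjugating one factor preserves orthogonality of product vectors, a fact also used in~\cite{BDMSST}.

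\begin{lemma}\label{closed}
Let $x_\alpha$ and $b_\alpha$, $1\le\alpha\le Dn$, be $C^2$ maps from a manifold to the unit spheres of $\HS$ and $\C^n$, respectively. Suppose that the vectors $x_\alpha\otimes b_\alpha$ form an orthonormal basis at every point. Then the $1$-form $\sum_\alpha x_\alpha^*dx_\alpha$ is closed.
\end{lemma}

\begin{proof}
Let $W$ be the unitary matrix with columns $x_\alpha\otimes b_\alpha$. The form
\[
\tr(W^*dW)=\sum_\alpha x_\alpha^*dx_\alpha+\sum_\alpha b_\alpha^*db_\alpha
\]
is locally equal to $d\log\det W$, so it is closed. Two product vectors are orthogonal exactly when their first factors or their second factors are orthogonal. Hence the vectors $x_\alpha\otimes\bar b_\alpha$ also form an orthonormal basis. Since $b_\alpha$ has norm one, $b_\alpha^*db_\alpha$ is purely imaginary and changes sign under conjugation. Thus
\[
\sum_\alpha x_\alpha^*dx_\alpha-\sum_\alpha b_\alpha^*db_\alpha
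\]
is closed too. Adding the two forms completes the proof.
\end{proof}

With this lemma in hand we can follow the method of~\cite{PG}.

\begin{prop}\label{obstruction}
Let $M\subset\HS$ be a nonempty smooth semialgebraic submanifold consisting of one-uniform states. Suppose that $d\theta$ does not vanish identically on any tangent space of $M$. Then for every $n\ge1$ there is $\psi\in M$ such that $\HS\otimes\C^n$ has no orthonormal basis of the form
\begin{equation}\label{productbasis}
g_\alpha\psi\otimes b_\alpha,\qquad g_\alpha\in G,\quad b_\alpha\in\C^n,\quad 1\le\alpha\le Dn.
\end{equation}
\end{prop}

\begin{proof}
Suppose that such a basis exists for every $\psi\in M$. Orthonormality of~\eqref{productbasis} is a system of real polynomial equations in $\psi$, $g_\alpha$, and $b_\alpha$. By semialgebraic choice, $g_\alpha$ and $b_\alpha$ can be taken to be semialgebraic functions of $\psi$. Such functions are of class $C^2$ on a nonempty open subset $M_0$ of $M$. See~\cite[Chapters~6 and~7]{vdD} for both facts.

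Put $x_\alpha=g_\alpha\psi$ on $M_0$. The form $g_\alpha^*dg_\alpha$ takes values in $i\mathcal L$, and $\psi$ is one-uniform. Therefore
\[
x_\alpha^*dx_\alpha=\psi^*d\psi+\psi^*(g_\alpha^*dg_\alpha)\psi=\theta .
\]
By Lemma~\ref{closed}, the form $Dn\,\theta$ is closed on $M_0$. This contradicts the assumption on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
We use two facts from~\cite[Section~V]{EKW}: if $(d_1,\dots,d_k)$ violates~\eqref{count}, then $\kappa<D-1$, and $\HS$ contains a regular one-uniform state.

Let $M$ be the set of all regular one-uniform states, which is nonempty and semialgebraic. Fix a basis $X_1,\dots,X_\kappa$ of $\mathcal L$. Regularity is an open condition, so near each of its points $M$ is defined by the equations $\psi^*\psi=1$ and $\psi^*X_j\psi=0$. Their gradients are $2\psi,2X_1\psi,\dots,2X_\kappa\psi$. The last $\kappa$ of these are linearly independent over $\R$ by regularity, and they are orthogonal to the first by one-uniformity. So $M$ is a smooth manifold of dimension
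\[
2D-1-\kappa>D .
\]
A symplectic form on $\R^{2D}$ cannot vanish on a subspace of dimension greater than $D$. Thus Proposition~\ref{obstruction} applies. Let $\psi$ be the state it provides for $n=d_{k+1}\cdots d_l$.

Take any state $b$ in $\KS=\C^{d_{k+1}}\otimes\dots\otimes\C^{d_l}$. Every vector in the local unitary orbit of $\psi\otimes b$ can be written as $g\psi\otimes b'$ with $g\in G$ and $b'\in\KS$, since scalar factors can be absorbed into $b'$. Hence $\psi\otimes b$ is not locally encodable.
\end{proof}

\begin{rmk}
The two examples in the introduction do not depend on the facts quoted from~\cite{EKW}. For four qubits, let $M$ be the unit sphere of the complex plane spanned by
\[
\ket{0000}+\ket{1111}\qquad\text{and}\qquad\ket{0011}+\ket{1100},
\]
where $\ket{\cdot}$ denotes a standard product basis vector. For three qutrits, use
\[
\ket{000}+\ket{111}+\ket{222}\qquad\text{and}\qquad\ket{012}+\ket{120}+\ket{201}.
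\]
In either case any two of the strings differ in at least two positions, and within each sum every symbol occurs once in every position. So all states in $M$ are one-uniform. The tangent spaces of $M$ are three-dimensional real subspaces of a complex plane, so $d\theta$ does not vanish on them, and Proposition~\ref{obstruction} applies.
\end{rmk}

\end{document}
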